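# Rigid diagonal defect and spontaneous rotation-symmetry breaking in square Rydberg-atom lattices of every even size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of $L\times L$ Rydberg arrays with even $L\le16$ show a diagonal defect in the striated phase, which has been conjectured to break $\mathcal C_4$ symmetry down to $\mathcal C_2$ as $L\to\infty$. We prove this conjecture in a weak-drive regime whose extent does not depend on $L$. Every even array has a uniformly gapped pair of states with an atomically sharp diagonal defect, and their splitting decays faster than any power of $L$. Every odd array has a unique, gapped, single-domain ground state. We obtain sharp conditions on the detuning and the couplings, and show that the defect has positive tension. The proof maps the even array onto domino tilings of the Aztec diamond. It requires the drive and the interaction tails to be small, and does not reach their experimental values.

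## I. Introduction

Arrays of Rydberg atoms realize quantum lattice gases whose shape is chosen atom by atom [1]. On the square lattice they host the striated phase, a $2\times2$ density wave that quantum fluctuations favor over the classically preferred star pattern [2,3]. Its competition with other orders is very sensitive to the edges of the array [4–6].

The parity of the system size is known to affect order in one dimension [7]. Rigobello *et al.* recently found a two-dimensional counterpart [8]. Odd arrays hold one striated domain. Even arrays hold four at small detuning, and at larger detuning two, separated by a diagonal interface. From tensor-network ground states with $L\le16$, and an energy comparison with a single domain, they argued that the diagonal regime survives at every even $L$ and breaks rotation symmetry spontaneously.

Here, we prove both statements at weak drive, to all orders in the drive and uniformly in $L$. A comparison with a single domain cannot settle the question, because exponentially many configurations share the leading-order energy of the diagonal state. We identify them as domino tilings of the Aztec diamond [9,10] and compute the second-order energy of all of them in closed form. Spin Hamiltonians have previously been engineered to realize Aztec tilings [11]. In our case the tilings follow from isotropic two-body repulsion.

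For the higher orders we combine a local Schrieffer–Wolff transformation [12] with the gap bootstrap of Bravyi and Hastings [13], which rests on quasi-adiabatic continuation [14]. Their theorem assumes locally indistinguishable ground states, and it has been extended to broken discrete symmetries [15]. An interface forced by the boundary needs a different input, which we supply as a counting estimate for local patterns. Rigid quantum interfaces in other models were constructed by expansion methods in Refs. [16,17].

Section II defines the model and states the result. Section III treats the tilings, and Sec. IV the quantum diagonal defect. Section V discusses the scope of the result. Technical proofs are in the appendices.

## II. Model and weak-drive regime

Atoms occupy the sites $r=(x,y)$ of $\Lambda=\{0,\dots,L-1\}^2$. Let $N=\sum_r n_r$, and let $N_1,\dots,N_5$ count excited pairs at distances $1,\sqrt2,2,\sqrt5,2\sqrt2$. We study

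$$H(\varepsilon)=H_0+\varepsilon X+\varepsilon^2W, \tag{1}$$

$$H_0=-\Delta N+V_1N_1+V_2N_2,\qquad X=\frac\Omega2\sum_r\sigma^x_r,\qquad W=V_3N_3+V_4N_4+V_5N_5 .$$

At $\varepsilon=1$, with van der Waals couplings, this is the Hamiltonian simulated in Ref. [8]. The scaling keeps the tails $W$ at the same order as the quantum fluctuations with which they compete.

An empty site with $j$ excited nearest neighbors and $k$ excited diagonal neighbors gains the second-order energy $\varepsilon^2 g_{jk}$. We define

$$g_{jk}=\frac{\Omega^2}{4(jV_1+kV_2-\Delta)},\qquad \mu=\frac{g_{04}+g_{20}}2-g_{12}+V_4-\frac{V_3}2-V_5 . \tag{2}$$

To this order, $2\mu\varepsilon^2$ is the bulk energy per excitation of the star pattern minus that of the striated pattern. We assume $\Omega>0$, $V_1\ge8V_2>0$, $V_3,V_4,V_5\ge0$, and

$$\mu>0,\qquad 0<\Delta<4V_2,\qquad \Delta\notin\{V_2,2V_2,3V_2\}. \tag{3}$$

The last condition excludes resonant single flips. The couplings of Ref. [8] at $\Omega=1$, $\Delta=2.5$ give $V_2\simeq1.21$ and $\mu\simeq0.018$. They satisfy Eq. (3), with $V_2<\Delta<3V_2$.

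For odd $L$, let $\omega_0$ be the configuration in which exactly the (even, even) sites are excited. For even $L=2m$, let $\omega_+$ excite the (even, even) sites with $x+y\le L-2$ and the (odd, odd) sites with $x+y\ge L$. Let $\omega_-$ be its image under a $\pi/2$ rotation. For $L=6$, $\omega_+$ is

```
· ● · ● · ●
● · · · · ·
· · · ● · ●
● · ● · · ·
· · · · · ●
● · ● · ● ·
```

The staggered density $M=L^{-2}\sum_r(-1)^{x+y}n_r$ is odd under the $\pi/2$ rotation when $L$ is even. The structure factor used in Ref. [8] is $S(\pi,\pi)=\langle M^2\rangle$.

Constants $C,c>0$, and those implied by $O(\cdot)$, may depend on the couplings but not on $L$ or $\varepsilon$. We write $O(\ell^{-\infty})$ for decay faster than any power of $\ell$.

**Theorem.** *There is an $\varepsilon_0>0$ such that the following hold for all $0<\varepsilon<\varepsilon_0$ and all $L\ge3$.*

*(a) For odd $L$, the ground state is unique, the gap is at least $\mu\varepsilon^2/2$, and $|\langle n_r\rangle-\omega_0(r)|\le C\varepsilon^2$ at every site.*

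*(b) For even $L$ and $V_2<\Delta<3V_2$, the two lowest levels are split by $\varepsilon^3O(L^{-\infty})$ and lie at least $\mu\varepsilon^2/2$ below all others. Their span has an orthonormal basis $\Psi_\pm$, exchanged by the $\pi/2$ rotation, in which*

$$|\langle n_r\rangle_\pm-\omega_\pm(r)|\le C\varepsilon^2,\qquad \langle n_rn_{r'}\rangle_\pm-\langle n_r\rangle_\pm\langle n_{r'}\rangle_\pm=O(|r-r'|^{-\infty}) \tag{4}$$

*for all sites. The ground state is $(\Psi_++\Psi_-)/\sqrt2$, and it has*

$$S(\pi,\pi)=\tfrac1{16}+O(\varepsilon^2)+O(1/L). \tag{5}$$

*(c) For even $L$, the ground-state energies satisfy*

$$E(L)-\frac{E(L-1)+E(L+1)}2=\frac L2\left[\min(\Delta,\,V_2,\,4V_2-\Delta)+O(\varepsilon^2)\right]+O(1). \tag{6}$$

Part (b) is the spontaneous breaking of $\mathcal C_4$ to $\mathcal C_2$ at fixed drive. Since Eq. (4) includes the sites on the diagonal, the interface does not roughen. The thresholds are sharp: at small $\varepsilon$, this description of the ground state fails if $\Delta<V_2$, if $\Delta>3V_2$, or if $\mu<0$ (Appendix D).

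## III. Domino tilings and selection by fluctuations

A *plaquette* is any $2\times2$ square of $\mathbb Z^2$ that meets $\Lambda$, with sites outside $\Lambda$ counted as empty. It has type A if its lower-left site is (even, even), type B if that site is (odd, odd), and is *mixed* otherwise. Each site lies in one A, one B and two mixed plaquettes. These two mixed plaquettes share no other site.

Assign weights $c_A,c_M,c_B\in[0,V_2]$ to the three types, with $c_A+2c_M+c_B=\Delta$. An adjacent pair lies in two plaquettes and a diagonal pair in one. Therefore

$$H_0=E_0+\sum_ph_p,\qquad E_0=-\sum_pc_p,\qquad h_p=\frac{V_1}2N_1(p)+V_2N_2(p)-c_p[N(p)-1]. \tag{7}$$

All values of $h_p$ are nonnegative:

| Excitations in $p$ | None | One | Diagonal pair | Adjacent pair | Three | Four |
|---|---|---|---|---|---|---|
| $h_p$ | $c_p$ | $0$ | $V_2-c_p$ | $V_1/2-c_p$ | $V_1+V_2-2c_p$ | $2V_1+2V_2-3c_p$ |

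We call $p$ *faulty* if $h_p>0$, and let $v$ count the faulty plaquettes. Then $H_0-E_0\ge cv$.

For odd $L$ we take all weights equal to $\Delta/4$. A plaquette is then faulty unless it holds exactly one excitation, and $\omega_0$ has no faults.

For even $L$ we assume $V_2<\Delta<3V_2$, except in Appendix D, and take $(c_A,c_M,c_B)=(V_2,\frac{\Delta-V_2}2,0)$. A configuration has no faults exactly when

1. every mixed plaquette holds exactly one excitation,
2. every A plaquette holds one excitation or a diagonal pair,
3. every B plaquette holds at most one excitation.

Both $\omega_\pm$ meet these conditions, which therefore characterize the ground states of $H_0$. There are $2m(m+1)$ mixed plaquettes, so $N=m(m+1)$. Hence exactly $m$ of the $m^2$ A plaquettes are doubly occupied.

Now regard the mixed plaquettes as vertices and the atoms as edges. Condition 1 says that the excited atoms form a perfect matching of this graph, that is, a domino tiling of the Aztec diamond of order $m$ [9]. Conditions 2 and 3 select the tilings that Canary related to Baxter permutations [10]. The configurations $\omega_\pm$ are the two tilings in which all dominoes are parallel. There are at least $2^{m/2}$ ground states, since any set of nonconsecutive diagonal pairs in $\omega_+$ can be rotated inside their plaquettes.

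The degeneracy is lifted by the second-order energy

$$K(\omega)=W(\omega)-\frac{\Omega^2}4\sum_r\frac1{H_0(\omega^r)-H_0(\omega)}, \tag{8}$$

where $\omega^r$ is $\omega$ with site $r$ flipped. We write $\omega_*$ for $\omega_0$ or $\omega_+$, according to the parity of $L$.

**Lemma 1** (Appendix A). *Every configuration satisfies $K-K(\omega_*)\ge\mu N_4-Cv$. For even $L$ and $v=0$,*

$$K-K(\omega_+)=\mu N_4+\kappa_1\nu+\kappa_2u,\qquad \kappa_1,\kappa_2>0. \tag{9}$$

*Here $\nu\ge0$ is the number of excited corners minus two, and $u$ counts the empty sites with $(j,k)=(2,1)$.*

In a tiling, $N_4$ counts the contacts between perpendicular dominoes. Thus $\mu$ is a ferromagnetic coupling between domino orientations. The same combination of couplings that stabilizes the striated bulk also selects the diagonal defect.

## IV. Diagonal geometrical defect

### Effective Hamiltonian

For an operator $O$, let $\mathcal Y(O)$ have matrix elements $O_{\omega'\omega}/[H_0(\omega')-H_0(\omega)]$ when the denominator is nonzero, and zero otherwise. This map preserves finite range, and $[\mathcal Y(O),H_0]$ is minus the nonresonant part of $O$. By Eq. (3), $X$ has no resonant part. Set

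$$Y_1=\mathcal Y(X),\qquad Y_2=\mathcal Y\big(\tfrac12[Y_1,X]\big),\qquad Y=\varepsilon Y_1+\varepsilon^2Y_2 .$$

The generator $Y$ is anti-Hermitian, and expanding in $\varepsilon$ gives

$$e^{Y}H(\varepsilon)e^{-Y}=H_0+\varepsilon^2(K+T)+\varepsilon^3R. \tag{10}$$

Here $T$ is the resonant off-diagonal part of $\frac12[Y_1,X]$. It flips two nearby atoms and conserves $H_0$.

The operator $T$ acts only next to a fault. Suppose that no plaquette containing either flipped site is faulty. Energy conservation and Eq. (7) then imply that none is faulty after the flips. But some mixed plaquette contains exactly one of the two sites, and its occupation changes, which is a contradiction. Hence $\sum_{\omega'}|T_{\omega'\omega}|\le Cv(\omega)$, and so $\pm T\le Cv$.

We call faulty plaquettes and excited pairs at distance $\sqrt5$ *errors*, and let $D=v+N_4$ count them. For small $\varepsilon$, Lemma 1 gives

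$$G:=\varepsilon^{-2}(H_0-E_0)+K-K(\omega_*)+T\ \ge\ \mu D. \tag{11}$$

Let $P_0$ project onto $\omega_0$ for odd $L$, and onto the span of $\omega_\pm$ for even $L$. Then $GP_0=0$. Up to a constant, $H(\varepsilon)$ is unitarily equivalent to $\varepsilon^2(G+\varepsilon R)$.

### Local patterns

The norm of $\varepsilon R$ can grow as $L^2$. Moreover, displacing the whole interface costs only $\Delta-V_2$ in $H_0$, although it moves a number of excitations proportional to $L$. We must show that higher orders cannot favor such rearrangements.

From now on, distances to sites and sets use the maximum norm. For a rectangle $\Gamma$, let $\Gamma_\ell(r)$ be the set of its sites within distance $\ell$ of $r$. The *$\ell$-patch* of $\omega$ at $r$ consists of the center $r$, the window $\Lambda_\ell(r)$, and the restriction of $\omega$ to that window. A patch is *ideal* if an isometry of $\mathbb Z^2$ maps it to an $\ell$-patch of $\omega_*$.

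**Lemma 2** (Appendix B). *The only configurations with $D=0$ are $\omega_0$ for odd $L$, and $\omega_\pm$ for even $L$. For every $\omega$ and $\ell\ge1$, at most $C\ell^2D(\omega)$ sites have a nonideal $\ell$-patch. If $f$ is an isometry-invariant function of $\ell$-patches with $|f|\le1$, then*

$$\Big|\sum_rf(\omega,r)-\sum_rf(\omega_*,r)\Big|\le C\ell^3D(\omega). \tag{12}$$

In particular, $G$ has a gap of at least $\mu$ above $P_0$.

To use Eq. (12), we need operators that depend only on the local geometry. A *local rule* $Z$ assigns a Hermitian operator $Z_r^\Gamma$ on $\Gamma$ to every rectangle $\Gamma$ and site $r\in\Gamma$. We require covariance under isometries of $\mathbb Z^2$, together with the uniform bounds

$$\|Z_r^\Gamma\|\le C,\qquad \|Z_r^\Gamma-Z_r^{\Gamma_\ell(r)}\|=O(\ell^{-\infty}). \tag{13}$$

We write $Z^\Gamma=\sum_rZ_r^\Gamma$, and omit the superscript when $\Gamma=\Lambda$.

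**Lemma 3** (Appendix C). *If $Z$ is a local rule and every $Z_r$ commutes with $P_0$, there is a real number $z$ such that*

$$\pm(Z-z)\le CD+O(L^{-\infty}). \tag{14}$$

*The constants depend only on those in Eq. (13).*

### Spectral gap

Consider $G_s=G+s\varepsilon R$ for $0\le s\le1$, with Heisenberg evolution $\tau_t$. Choose a real, even Schwartz function $w$ with $\int w=1$, whose Fourier transform vanishes outside $(-\mu/2,\mu/2)$. Let $I$ be the odd function with $I(t)=\int_t^\infty w$ for $t>0$. Following Refs. [13,14], define

$$F_r(s)=\int w(t)\,\tau_t(R_r)\,dt,\qquad J_r(s)=\int I(t)\,\tau_t(R_r)\,dt,\qquad \partial_sU_s=i\varepsilon J(s)U_s,$$

with $U_0=1$. Integration by parts gives $i[G_s,J]=F-R$. Consequently

$$U_s^\dagger G_sU_s=G+\varepsilon Z(s),\qquad Z_r(s)=\int_0^sU_{s'}^\dagger F_r(s')U_{s'}\,ds'. \tag{15}$$

These definitions make sense on every rectangle, whether or not it has a gap. Appendix C shows that $Z(s)$ is a local rule, uniformly in $s$ and $\varepsilon$.

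Let $P_s$ project onto the lowest level of $G_s$ for odd $L$, and onto the lowest two for even $L$. Let $s_*\le1$ be the largest value such that the gap above $P_s$ is at least $\mu/2$ throughout $[0,s_*]$.

On this interval, the choice of $w$ gives $[F_r(s),P_s]=0$. Differentiating $[G_s,P_s]=0$ then shows that $\partial_sP_s-i\varepsilon[J,P_s]$ commutes with $G_s$. This operator is off-diagonal with respect to $P_s$, so the gap forces it to vanish. Hence $P_s=U_sP_0U_s^\dagger$, and every $Z_r(s)$ commutes with $P_0$.

We can now apply Lemma 3 to Eq. (15). On the range of $P_0$, the eigenvalues equal $\varepsilon z$ up to $\varepsilon\, O(L^{-\infty})$. On its complement $D\ge1$, so by Eq. (11) they are at least $\varepsilon z+\mu-C\varepsilon$. The gap at $s_*$ is therefore at least $\mu-C\varepsilon$, which exceeds $\mu/2$ for $\varepsilon$ below an $L$-independent threshold. By continuity of the eigenvalues, $s_*=1$. Multiplying by $\varepsilon^2$ proves the spectral statements in (a) and (b).

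### Symmetry breaking

Let $\mathcal U=e^{-Y}U_1$ and $\Psi_\pm=\mathcal U|\omega_\pm\rangle$. By covariance, $\mathcal U$ commutes with the symmetries of $\Lambda$, so the $\pi/2$ rotation exchanges $\Psi_\pm$.

Both factors of $\mathcal U$ are unit-time evolutions generated by $\varepsilon$ times a local rule. Thus $\mathcal U^\dagger n_r\,\mathcal U$ is a local rule, and it differs from $n_r$ by $O(\varepsilon)$ in norm. The projector $q=|n_r-\omega_\pm(r)|$ annihilates $|\omega_\pm\rangle$, so

$$\langle q\rangle_\pm=\big\|(\mathcal U^\dagger q\,\mathcal U-q)|\omega_\pm\rangle\big\|^2\le C\varepsilon^2 .$$

Clustering follows from Eq. (13), because $|\omega_\pm\rangle$ are product states. This proves Eq. (4). The same argument with $\omega_0$ completes (a).

After conjugation by $\prod_r\sigma_r^z$, the Hamiltonian is irreducible with nonpositive off-diagonal elements. By the Perron–Frobenius theorem, its ground state is unique and rotation invariant. It therefore equals $(\Psi_++\Psi_-)/\sqrt2$. Equation (4) also gives

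$$\langle M\rangle_\pm=\pm M_0,\qquad M_0=\frac{L+2}{4L}+O(\varepsilon^2),\qquad \|(M\mp M_0)\Psi_\pm\|\le\frac CL . \tag{16}$$

Equation (5) follows, which completes (b). Part (c) is proved in Appendix D.

Equation (16) also constrains state preparation, by the light-cone argument of Ref. [18]. Let $\psi(t)$ result from any bounded global ramp of duration $t$, starting from the empty array. Rotation symmetry gives $\langle M\rangle=0$, and connected correlations decay exponentially beyond a distance $C(1+t)$. Hence $\|M\psi(t)\|\le C(1+t)/L$. Since $M_0|\langle\Psi_\pm|\psi\rangle|\le\|M\psi\|+C/L$, the probability of reaching the doublet is at most $C(1+t)^2/L^2$. This is consistent with the failure of the ramps in Ref. [8] to produce the diagonal defect.

## V. Discussion and conclusions

We have proved that, at fixed weak drive, lattice parity changes the ground-state structure of arbitrarily large Rydberg arrays. Odd arrays have one gapped ground state. For $V_2<\Delta<3V_2$, even arrays have two symmetry-broken states with a rigid diagonal interface.

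Equation (6) clarifies why the interface forms. Compared with odd arrays, which have the same edge pattern and no interface, it *costs* about $V_2L/2$. The negative energy difference in Ref. [8] is measured against a single domain with two empty edges. At $\varepsilon=0$ that difference is $-(\Delta-V_2)L/2$, the gain from filling those edges minus the cost of the interface. Equation (6) also has a third branch, $3V_2<\Delta<4V_2$, whose leading energy is attained by an interface carrying an extra row of excitations.

The result has three limitations.

- We have not estimated $\varepsilon_0$, and we do not prove the conjecture at $\varepsilon=1$. A weak-drive treatment must reduce the tails, because with fixed van der Waals ratios $\mu$ becomes negative as $\Omega\to0$. The numerical onset $\Delta\simeq2.0$ [8], compared with $V_2\simeq1.21$, indicates sizable corrections at the experimental point.
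- The detuning $\Delta=2V_2$ is excluded by our method.
- For $\Delta<V_2$ and $\Delta>3V_2$ we determine the energy of even arrays, but not the spatial structure of their ground states. In particular, we do not establish the four-domain pattern.

Beyond the second-order calculation, the stability proof uses the model only through Eq. (11), Lemma 2 and a polynomial bound on the number of ideal patches. It may therefore extend to boundary-induced defects on other lattices.

## Appendix A: Second-order energy

Let $t_{jk}$ count the empty sites with $j$ excited nearest neighbors and $k$ excited diagonal neighbors.

**Even $L$ without faults.** Each of the two mixed plaquettes of an empty site holds one excitation. Thus $j\le2$, and exactly $2-j$ excited diagonal neighbors lie in mixed plaquettes. An excited nearest neighbor blocks the diagonal site of the A or B plaquette containing it. If $j=0$, the diagonal site of the A plaquette must be excited. The possible types are therefore $04$, $03$, $12$, $11$, $21$ and $20$.

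Condition 1 puts $m$ mutually nonadjacent excitations on each side of $\Lambda$. Each side thus has an excited end, which gives $\nu\ge0$. The perimeter holds $4m-2-\nu$ excitations. We now have

$$
\begin{aligned}
\textstyle\sum t_{jk}&=3m^2-m,\\
2(t_{04}+t_{03})+t_{12}+t_{11}&=2m(m-1),\\
2t_{04}+t_{03}+t_{12}+t_{21}&=2(m-1)^2+\nu,\\
N_4=t_{12}+t_{11}&=t_{12}+2t_{21},\\
N_3=t_{20}+t_{21}-2m,\qquad N_5&=2t_{04}+t_{03}.
\end{aligned}
$$

The five lines are obtained as follows.

1. Count the empty sites.
2. Count the mixed plaquettes contained in $\Lambda$. Each has one empty site opposite its excitation.
3. Count the same incidences in A and B plaquettes. There are $2N$ candidates. Subtract one for each perimeter excitation, and $2m$ for the diagonal pairs.
4. A pair at distance $\sqrt5$ has two intermediate sites, each adjacent to one atom and diagonal to the other. For exactly one of them, the diagonal lies in a mixed plaquette. Count the pairs through either site.
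5. A site with $j=2$ either lies between a pair at distance 2, or is one of the two empty sites of a doubly occupied plaquette. Count pairs at distance $2\sqrt2$ through their midpoints, which are empty.

We solve these relations with $u=t_{21}$. Relative to $\omega_+$, where $N_4=u=\nu=0$, the changes are

$$
\begin{gathered}
\delta t_{11}=2u,\qquad \delta t_{12}=N_4-2u,\qquad \delta t_{20}=-u-\tfrac12N_4,\\
\delta t_{03}=-u-\nu,\qquad \delta t_{04}=u+\nu-\tfrac12N_4,\\
\delta N_3=-\tfrac12N_4,\qquad \delta N_5=u+\nu-N_4 .
\end{gathered}
$$

The excited sites contribute a constant to the sum in Eq. (8), since $2m$ of them have one diagonal partner and the others have none. Thus $K=W-\sum g_{jk}t_{jk}+\text{const}$. This gives Eq. (9), with

$$\kappa_1=g_{03}-g_{04}+V_5,\qquad \kappa_2=\kappa_1-2(g_{11}-g_{12})+g_{20}-g_{21}.$$

For $V_2<\Delta<3V_2$ and $V_1\ge8V_2$, we have $g_{03}-g_{04}\ge\Omega^2/(24V_2)$, $g_{11}-g_{12}\le\Omega^2/(168V_2)$ and $g_{20}>g_{21}$. Both coefficients are therefore positive.

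**Even $L$ with faults.** Each count above is a sum of bounded local contributions, and the reasoning for each fails only within a fixed distance of a fault. All the relations thus hold up to $O(v)$, and only $O(v)$ sites have other types. The denominators in Eq. (8) are bounded away from zero, so Eq. (9) holds up to $O(v)$. Since $\nu\ge-2v$ when $v\ge1$, the inequality in Lemma 1 follows.

**Odd $L$.** Away from faults, excited sites have no excited nearest or diagonal neighbors, and empty sites have type $04$, $12$ or $20$. The same counts give, up to $O(v)$,

$$
\begin{gathered}
N=\tfrac14(L+1)^2,\qquad t_{04}+t_{12}+t_{20}=L^2-N,\qquad 4t_{04}+2t_{12}=(L-1)^2,\\
N_3=t_{20},\qquad N_4=t_{12},\qquad N_5=2t_{04}.
\end{gathered}
$$

Hence $K-K(\omega_0)=\mu N_4+O(v)$. ∎

## Appendix B: Counting local patterns

**Error-free rectangles.** Let $L$ be even. Let $\Gamma\subset\Lambda$ be a rectangle with at least two rows and two columns, and with no error within distance 2. Give each mixed plaquette meeting $\Gamma$ the checkerboard color of its excitation.

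The two mixed plaquettes at any site of $\Gamma$ have the same color, since otherwise their excitations would be at distance $\sqrt5$. Adjacent sites share a mixed plaquette, so there is only one color throughout $\Gamma$. Reflecting $\Lambda$ if necessary, we take it to be $x+y$ even.

Consecutive sites on a line $x+y=2k$ share a mixed plaquette, so their occupations alternate. Label the line $e$ or $o$ according to whether its (even, even) or its (odd, odd) sites are the excited ones. The labels obey two constraints.

- Line $2k$ cannot be $o$ while line $2k+2$ is $e$. Sites $r$ and $r+(1,1)$ on these lines would produce an empty A plaquette or a doubly occupied B plaquette.
- A line that reaches the bottom or left side of $\Lambda$ inside $\Gamma$ is $e$. One that reaches the top or right side is $o$. This follows from condition 1 for the mixed plaquettes straddling the perimeter.

Taking $\Gamma=\Lambda$ shows that $D=0$ only for $\omega_\pm$.

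Call $r$ *$\rho$-clean* if there is no error within distance $3\rho+2$ of it. All but $C\rho^2D$ sites are $\rho$-clean. For such a site, take $\Gamma=\Lambda_{3\rho}(r)$. There are two cases on $\Lambda_\rho(r)$.

(i) If $r$ is within distance $\rho$ of the perimeter, every line through $\Lambda_\rho(r)$ reaches the perimeter inside $\Gamma$. Then $\omega$ agrees with $\omega_+$ or $\omega_-$.

(ii) Otherwise, the labels read $e\cdots e\,o\cdots o$. Then $\omega$ is a single domain or part of a straight wall, meaning two domains joined by a diagonal row of doubly occupied A plaquettes.

The remaining claims of Lemma 2 hold by symmetry if $D=0$. They are trivial if $D\ge1$ and $L\le C\ell$. We thus assume $D\ge1$ and $L>C\ell$, with $C$ large. Then $\omega_+$ contains a copy of every patch in cases (i) and (ii) with $\rho=\ell$, which proves the bound on nonideal patches.

**Proof of Eq. (12).** Set $\rho=10\ell$. Call an A plaquette *regular* if its lower-left site is $\rho$-clean and farther than $4\rho$ from every corner of $\Lambda$. All but $C\ell^2D$ of them are regular. Let $f_p$ be the sum of $f$ over the four sites of $p$. Isometry invariance defines three bounded quantities that depend only on $f$.

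- In a single domain, $f_p=\beta$. The four domains are translates of one another and $p$ is a full unit cell, so they share this value.
- At distance $d$ from a straight edge whose outer row is half filled, $f_p=\beta+\alpha(d)$. The two domains that fit the edge differ by a translation along it, so they share $\alpha$. It vanishes for $d\ge\ell$.
- At horizontal distance $k$ from the doubly occupied plaquette of a straight wall, $f_p=\beta+\gamma(k)$. Rotations and reflections make $\gamma$ the same for both sides and both orientations of the wall. It vanishes for $k>2\ell$.

A regular plaquette is never close to both an edge and a wall, because the walls of $\omega_\pm$ meet the perimeter only at corners. Therefore every regular $p$ satisfies

$$f_p=\beta+\alpha(d_p)+\sum_{p'}\gamma(|p-p'|),$$

where $d_p$ is its distance to the perimeter and $p'$ runs over the doubly occupied A plaquettes in its row. For irregular $p$, this formula is wrong by at most $O(\ell)$.

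There are $m+O(v)$ doubly occupied A plaquettes, and those within distance $2\ell+2$ of the perimeter are irregular. Summing over $p$ thus gives

$$\sum_rf(\omega,r)=m^2\beta+\sum_p\alpha(d_p)+m\sum_{k\in2\mathbb Z}\gamma(|k|)+O(\ell^3D).$$

The first three terms do not depend on $\omega$. The same formula holds for $\omega_+$, with a remainder $O(\ell^3)$ from the corners. Subtracting proves Eq. (12).

**Odd $L$.** The color argument is unchanged. Every plaquette meeting $\Gamma$ now holds one excitation, so diagonal neighbors of the occupied color have opposite occupations. Thus $\Gamma$ contains a single domain. The straddling plaquettes force outer rows to be half filled and corners to be excited.

Near a clean site, $\omega$ therefore equals $\omega_0$ up to a translation, which is parallel to the edge near an edge and zero near a corner. Its patch is ideal, and each regular A plaquette has the same sum of $f$ over $p\cap\Lambda$ as in $\omega_0$. All three claims follow. ∎

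## Appendix C: Locality and the relative bound

**Locality.** We use two standard consequences of the Lieb–Robinson bound (Ref. [19], Sec. 3; see also Lemmas 1 and 2 of Ref. [13]). Let $O$ be supported in $\Gamma_{\ell/2}(r)$. Compare its evolutions in $\Gamma$ and in $\Gamma_\ell(r)$, under a bounded and possibly time-dependent interaction.

- If the interaction decays exponentially, they differ by at most $C\|O\|e^{C|t|-c\ell}$.
- If it decays faster than any power and $|t|\le1$, they differ by $\|O\|\,O(\ell^{-\infty})$.

A local rule defines such an interaction through the differences $Z_r^{\Gamma_k(r)}-Z_r^{\Gamma_{k-1}(r)}$. The terms for the two volumes agree unless their support reaches the cut, so the estimates apply. By the second one, conjugating a local rule with a unit-time evolution generated by another gives a local rule.

Taylor's formula reads

$$e^YHe^{-Y}=H+[Y,H]+\tfrac12[Y,[Y,H]]+\tfrac12\int_0^1(1-\theta)^2e^{\theta Y}[Y,[Y,[Y,H]]]e^{-\theta Y}d\theta .$$

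Each commutator is a covariant sum of finite-range terms. By the first estimate, $R$ is a local rule with exponential decay in Eq. (13), uniformly in $\varepsilon$.

The only large term in $G_s$ is $\varepsilon^{-2}H_0$, which is diagonal and has finite range. Passing to its interaction picture preserves the norms of all other terms and enlarges their supports by one site. The first estimate thus holds for $\tau_t$, with constants independent of $\varepsilon$.

Split the integrals defining $F_r$ and $J_r$ at $|t|=c'\ell$, with $c'$ small. Short times are controlled by the first estimate, and long times by the decay of $w$ and $I$. Hence $F$ and $J$ are local rules. By the second estimate, so is $Z(s)$. Every step is covariant, and none uses a spectral gap.

**Proof of Lemma 3.** For $1\le\ell\le L$, write $Z_{r,\ell}=Z_r^{\Lambda_\ell(r)}$, so that $Z_{r,L}=Z_r$.

Since $Z_r$ commutes with $P_0$, its only possible off-diagonal element in the column $\omega_*$ is $\langle\omega_-|Z_r|\omega_+\rangle$, for even $L$. The configurations $\omega_\pm$ differ at all four corners, so Eq. (13) makes this element $O(L^{-\infty})$. The off-diagonal part of $Z_{r,\ell}$ therefore maps $|\omega_*\rangle$ to a vector of norm $O(\ell^{-\infty})$. By covariance, the same holds for every ideal patch at every site.

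A given window admits at most $C\ell$ ideal patches, since each is fixed by an orientation, a sublattice and a wall position. Define $\hat Z_{r,\ell}$ by deleting from $Z_{r,\ell}$ all off-diagonal elements in the rows and columns of ideal patches. Then $\|\hat Z_{r,\ell}-Z_{r,\ell}\|=O(\ell^{-\infty})$.

Set $\hat Z_{r,0}=0$ and $\Theta_{r,\ell}=\hat Z_{r,\ell}-\hat Z_{r,\ell-1}$. We have

$$\|\Theta_{r,\ell}\|\le\eta_\ell=O(\ell^{-\infty}),\qquad Z=\sum_{\ell=1}^L\sum_r\Theta_{r,\ell}+O(L^{-\infty}).$$

An ideal $\ell$-patch restricts to an ideal $(\ell-1)$-patch, so it is an eigenvector of $\Theta_{r,\ell}$. Let $f_\ell$ be the eigenvalue on ideal patches and zero on the others. This function is isometry invariant and bounded by $\eta_\ell$. If $Q_{r,\ell}$ projects onto the nonideal patches, then

$$\Theta_{r,\ell}=f_\ell(\cdot,r)+Q_{r,\ell}\Theta_{r,\ell}Q_{r,\ell}.$$

Lemma 2 gives $\sum_rQ_{r,\ell}\le C\ell^2D$. Together with Eq. (12), this yields

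$$\pm\sum_r\big[\Theta_{r,\ell}-f_\ell(\omega_*,r)\big]\le C\ell^3\eta_\ell D .$$

The sum over $\ell$ converges, which proves Eq. (14). ∎

## Appendix D: Even–odd energy difference and sharpness

**Classical energies.** For odd $L$, $\min H_0=-\Delta(L+1)^2/4$. For $L=2m$, Eq. (7) gives

$$H_0\ge-\Delta m(m+1)+(c_A-c_B)m-c_B .$$

The following choices saturate this bound up to $O(1)$.

| Detuning | $(c_A,c_M,c_B)$ | Configuration |
|---|---|---|
| $0<\Delta<V_2$ | $(\Delta,0,0)$ | A single domain |
| $V_2<\Delta<3V_2$ | $(V_2,\frac{\Delta-V_2}2,0)$ | $\omega_+$ |
| $3V_2<\Delta<4V_2$ | $(V_2,V_2,\Delta-3V_2)$ | $\omega_+$ plus the $m-1$ (even, even) sites on $x+y=L$ |

Each added site in the last row has three diagonal partners. In all three cases $c_A-c_B=\min(\Delta,V_2,4V_2-\Delta)$, which gives Eq. (6) at $\varepsilon=0$.

**Quantum corrections.** For either parity, now use the weights $\Delta/4$. Let $v'$ count the corresponding faults, and set $D'=v'+N_4+L$. The odd-$L$ counts of Appendix A give $K=k_\infty L^2+\mu N_4+O(v'+L)$, with $k_\infty$ independent of $L$. The argument of Sec. IV gives $\pm T\le Cv'$.

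Next, repeat the proof of Lemma 3 for $Z=Z(1)$, calling a patch ideal only if it is a full square of a single domain. The off-diagonal estimate holds for these patches because they occur in $\omega_0$ on large odd lattices, where the gap is already established. At most $C\ell^2D'$ patches are nonideal, and $\sum_rf=\beta L^2/4+O(\ell^2D')$. Hence $\pm(Z-z_\infty L^2)\le CD'$, with $z_\infty$ independent of $L$.

Equation (15) holds on every lattice. With $e_\infty=k_\infty+\varepsilon z_\infty$, we obtain

$$\pm\left[\mathcal U^\dagger H\,\mathcal U-H_0-\varepsilon^2e_\infty L^2-\varepsilon^2\mu N_4\right]\le C\varepsilon^2(v'+L)+C\varepsilon^3N_4 .$$

For a lower bound on $E(L)$, drop the net $N_4$ term, which is nonnegative for small $\varepsilon$. Then use $cv'\le H_0+\Delta(L+1)^2/4$, whose right side has a minimum of order at most $L$. For an upper bound, use $\omega_0$ or the configurations in the table, all of which have $D'=O(L)$. The two bounds give

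$$E(L)=\min H_0+\varepsilon^2e_\infty L^2+O(\varepsilon^2L)+O(1).$$

The bulk term cancels in Eq. (6) up to $O(1)$, which proves (c). ∎

**Sharpness.** Fix an even $L\ge4$ and let $\varepsilon\to0$. If the ground state had the form stated in (b), it would concentrate on $\omega_\pm$.

For $\Delta<V_2$, removing one atom of a diagonal pair lowers $H_0$. For $\Delta>3V_2$, adding an (even, even) atom on $x+y=L$ lowers it. In both cases the weight of $\omega_\pm$ in the ground state tends to zero.

For $V_2<\Delta<3V_2$, Eq. (10) shows that the ground state concentrates on the minimizers of $K$ among the configurations with $v=0$. Place the configuration $\omega_+$ of an $(L-2)\times(L-2)$ array in the upper-right corner of $\Lambda$, and excite all sites $(\text{odd},0)$ and $(0,\text{odd})$. The result has $v=0$, $N_4=4(m-1)$ and $u=\nu=1$. If $\mu<0$ and $m$ is large, Eq. (9) puts it below $\omega_\pm$, whose weight again tends to zero. ∎

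## References

[1] A. Browaeys and T. Lahaye, Nat. Phys. **16**, 132 (2020).

[2] R. Samajdar, W. W. Ho, H. Pichler, M. D. Lukin, and S. Sachdev, Phys. Rev. Lett. **124**, 103601 (2020).

[3] S. Ebadi *et al.*, Nature **595**, 227 (2021).

[4] M. Kalinowski *et al.*, Phys. Rev. B **105**, 174417 (2022).

[5] M. J. O'Rourke and G. K.-L. Chan, Nat. Commun. **14**, 5397 (2023).

[6] Y. M. Lokare and M. J. Coley-O'Rourke, arXiv:2604.18890.

[7] V. Marić, S. M. Giampaolo, and F. Franchini, Commun. Phys. **3**, 220 (2020).

[8] M. Rigobello, L. Pavešić, D. Jaschke, P. Silvi, M. Di Liberto, S. Montangero, and S. Notarnicola, *Boundary-induced geometrical frustration in a square Rydberg-atom lattice*, arXiv:2610.20723.

[9] N. Elkies, G. Kuperberg, M. Larsen, and J. Propp, J. Algebraic Combin. **1**, 111 (1992).

[10] H. Canary, *Aztec diamonds and Baxter permutations*, arXiv:math/0309135.

[11] J. Shah, L. Shou, J. Shuler, and V. Galitski, arXiv:2506.15769.

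[12] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[13] S. Bravyi and M. B. Hastings, Commun. Math. Phys. **307**, 609 (2011), arXiv:1001.4363.

[14] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. **309**, 835 (2012).

[15] B. Nachtergaele, R. Sims, and A. Young, arXiv:2010.15337.

[16] C. Borgs, J. T. Chayes, and J. Fröhlich, Commun. Math. Phys. **189**, 591 (1997).

[17] N. Datta, A. Messager, and B. Nachtergaele, J. Stat. Phys. **99**, 461 (2000).

[18] S. Bravyi, M. B. Hastings, and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).

[19] B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).
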